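# Relative homological algebra over a Lie groupoid and the equivariant derived category

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $\mathcal G$ be a Hausdorff Lie groupoid over a finite-dimensional manifold $M$. The arrows may form an infinite-dimensional manifold, modelled for instance on Hilbert or nuclear Fréchet spaces. We show that the unbounded equivariant derived category of sheaves of real vector spaces on $M$ is equivalent to the derived category of locally convex modules over the de Rham complex of $M$ with a strict action of $\mathcal G$. For a Lie group $G$ these are the $(G,C\mathfrak g)$-modules, and integration identifies their derived category with that of the singular chain algebra of $G$. Huebschmann's description of equivariant de Rham cohomology as a relative Ext then extends to all these groupoids, and we determine the coefficients for which the relative Ext is the absolute one. The equivalence fails for non-Hausdorff groupoids, and finite-dimensional modules do not suffice even for $\mathrm{SL}_2(\mathbb R)$.

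**Contents**

Introduction
1. De Rham modules
2. Modules over a Lie groupoid
3. The equivariant derived category as a derived category of modules
4. The relative Ext
5. Singular chains on a Lie group
6. Two counterexamples

References

## Introduction

Our main theorem identifies the equivariant derived category of a Lie groupoid $\mathcal G\rightrightarrows M$ with a derived category of modules on which the groupoid acts strictly. An object of the equivariant derived category $D_{\mathcal G}(M)$ is a complex of sheaves on $M$ with an action of $\mathcal G$ up to coherent homotopy. By a *$\mathcal G$-module* we mean instead a sheaf $\mathcal E$ of locally convex differential graded modules over the de Rham complex of $M$, together with one isomorphism $s^*\mathcal E\to t^*\mathcal E$, linear over the forms on $\mathcal G$, that satisfies the cocycle identity exactly. Theorem 3.1.1 says that *the category of $\mathcal G$-modules, localized at the quasi-isomorphisms, is equivalent to $D_{\mathcal G}(M)$*. The groupoid need not be proper, transitive or finite-dimensional, and the complexes need not be bounded or constructible.

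When $\mathcal G$ is a Lie group $G$ with Lie algebra $\mathfrak g$, a $\mathcal G$-module is a complex with a smooth action of $G$ and contraction operators that obey the Cartan relations. In other words, it is a $(G,C\mathfrak g)$-module, where $C\mathfrak g$ is the cone on $\mathfrak g$. Theorem 5.1 says that *the derived category of $(G,C\mathfrak g)$-modules is equivalent to the derived category of all differential graded modules over the singular chain algebra $C_*(G)$*.

The starting point is Huebschmann's theorem [12, Theorem 2.7.1]: the equivariant de Rham cohomology of a $G$-manifold $X$, defined by the complex of [9], is the relative differential $\mathrm{Ext}_{((G,C\mathfrak g);\mathcal C)}(\mathbb R,\mathcal A(X))$. He suggests there that the theory might extend to Lie groupoids, and in [13] he treats the locally trivial ones. In Section 4 we remove local triviality and replace $\mathbb R$ and $\mathcal A(X)$ by general modules. Theorem 4.1.1 says exactly for which first arguments the relative Ext computes the morphisms of $D_{\mathcal G}(M)$.

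The closest later work is that of Arias Abad and his collaborators. Arias Abad [1] integrates finite-dimensional $C\mathfrak g$-modules to modules over $C_*(G)$, and our integration functor is given by his formula. Arias Abad and Quintero Vélez [3] compute the derived morphisms between such modules, by a Bott–Shulman–Stasheff complex in general and by the Weil algebra for compact simply connected $G$. With Pineda Montoya [2], they describe the $\infty$-local systems on $BG$, for compact connected $G$, by $L_\infty$-modules over $C\mathfrak g$. We show that, for non-compact and disconnected groups too, *every* $C_*(G)$-module has a strict model, and that the same holds for all equivariant complexes of sheaves over a groupoid.

The idea that contractions can stand in for the higher homotopies of equivariance comes from algebraic geometry. It underlies the equivariant complexes of Beilinson and Ginzburg; see Bernstein–Lunts [6], Pandžić [18] and Beilinson–Drinfeld [4, §7]. Without a group action, locally constant complexes are described by modules over the de Rham algebra in [7] and [10]. Scholze [19] describes arbitrary sheaves by means of the analytic de Rham stack, in the setting of condensed mathematics.

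It is natural to ask for the theorem over every Lie groupoid, Hausdorff or not. In Section 6 we show that this is false, even for an étale groupoid over the real line. We also show there that infinite-dimensional modules are unavoidable. Two restrictions remain: $M$ is finite-dimensional, and the arrows admit smooth partitions of unity in the sense of (1.1). We do not know whether the second can be dropped.

The ground field is $\mathbb R$. Complexes are cohomologically graded and unbounded, and signs follow the Koszul rule. Total complexes are formed with products. Thus a morphism of double complexes concentrated in columns $p\ge0$ that is a quasi-isomorphism on each column induces one on total complexes. As in [12], $\mathcal A$ is the de Rham functor and $\square$ a forgetful functor; our modules are left modules. We write $D(Y)$ for the derived category of sheaves of vector spaces on $Y$ [20], and $\mathbb R_U$ for the constant sheaf on an open or closed subset $U$, extended by zero.

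## 1. De Rham modules

**1.1. Vector-valued forms.** We use the calculus of Kriegl and Michor [16]. A *convenient* vector space is a Mackey complete Hausdorff locally convex space, and the morphisms are the bounded linear maps. Every complete Hausdorff locally convex space is convenient. Limits and direct sums of convenient spaces exist and have the usual underlying vector spaces. A bounded subset of a direct sum lies in a finite subsum. A Mackey closed subspace is convenient, and a smooth map with values in it is smooth as a map into it [16, §§2–3].

Except in (6.1), a *manifold* has separable metrizable components and is modelled on separable Fréchet spaces that admit smooth bump functions. This includes paracompact Hausdorff finite-dimensional manifolds, and the diffeomorphism and gauge groups of compact manifolds. Every open covering of an open subset of a manifold has a subordinate smooth partition of unity [16, 16.10]. The letter $M$ always denotes a manifold of finite dimension.

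Given a complex $E$ of convenient spaces, let $\mathcal A(Y,E)$ be the total complex of $E$-valued forms on $Y$ [16, §33]. It is again a convenient complex. It is a sheaf in $Y$, commutes with limits in $E$, and obeys the exponential law
$$\mathcal A(Y\times Y',E)=\mathcal A(Y,\mathcal A(Y',E)).\tag{1.1.1}$$
For a non-empty convex open subset $V$ of a model space, the usual integral operator shows that $E\to\mathcal A(V,E)$ is a homotopy equivalence. This is the Poincaré lemma. We write forms as if they were functions: for a form $\omega$ on $Y\times Y$, the symbol $\omega(y,y)$ denotes its pull-back along the diagonal.

**1.2. The definition.** A *de Rham module* on $Y$ is a sheaf $\mathcal E$ with values in the category of convenient complexes, together with bounded chain maps
$$\mu\colon\mathcal A(W,\mathcal E(W))\longrightarrow\mathcal E(W),\qquad \omega\longmapsto\mu_y\,\omega(y),$$
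for the open sets $W\subset Y$. These maps must be compatible with restriction and satisfy
$$\mu_y\,e=e,\qquad \mu_y\,\mu_{y'}\,\omega(y,y')=\mu_y\,\omega(y,y)\tag{1.2.1}$$
for constant functions $e\in\mathcal E(W)$ and for $\omega\in\mathcal A(W\times W,\mathcal E(W))$.

The product $\alpha e=\mu(\alpha\otimes e)$ makes $\mathcal E$ a differential graded module over the sheaf $\mathcal A_Y$ of forms. When $Y$ is finite-dimensional and the spaces of sections are Fréchet, the source of $\mu$ is $\mathcal A(W)\widehat\otimes\,\mathcal E(W)$, so $\mu$ is just a continuous module structure. The sheaf $\mathcal A_Y$ is a de Rham module, with $\mu$ the restriction to the diagonal. A de Rham module on a point is a convenient complex.

We write $\mathrm{Hom}_Y(\mathcal E,\mathcal F)$ for the complex of homogeneous bounded sheaf maps that commute with $\mu$. Shifts, mapping cones and limits are formed on sections. The direct image $f_*\mathcal F$ under a smooth map is a de Rham module: pull a form back along $f$, then apply $\mu$.

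**1.3. Inverse images.** A *submersion* $q\colon Y\to M$ is a map that is, in suitable charts, a projection $U_0\times V_0\to U_0$. A *box* is an open set $U\times V$ in such a chart. We call it *convex* if $V$ is convex.

**Proposition 1.3.1.** *For a submersion $q\colon Y\to M$, the functor $q_*$ on de Rham modules has a left adjoint $q^*$. On boxes,*
$$(q^*\mathcal E)(U\times V)=\mathcal A(V,\mathcal E(U)).\tag{1.3.2}$$

*Proof.* Suppose first that $Y$ is a single chart. Formula (1.3.2) defines a presheaf on boxes that is a sheaf in each variable separately. Consider a covering of $U\times V$ by boxes. Cover $U$ by relatively compact open sets $U'$. For each $U'$, the tube lemma covers $V$ by open sets $V'$ such that $U'\times V'$ is a union of boxes $U''\times V'$ subordinate to the given covering. So every covering is refined by successive coverings in one variable. Hence (1.3.2) is a sheaf on boxes, and it extends to all open sets.

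For $\omega\in\mathcal A(U\times V,\mathcal A(V,\mathcal E(U)))$ put
$$(\mu\omega)(v)=\mu_u\big(\omega(u,v)(v)\big).$$
This makes $q^*\mathcal E$ a de Rham module, and the inclusion of constants is a morphism $\eta\colon\mathcal E\to q_*q^*\mathcal E$.

Every $\omega\in\mathcal A(V,\mathcal E(U))$ equals $\mu_{(u,v)}\,\eta(\omega(v))$. An extension $\tilde\varphi\colon q^*\mathcal E\to\mathcal F$ of a morphism $\varphi\colon\mathcal E\to q_*\mathcal F$ must therefore be given on boxes by
$$\tilde\varphi(\omega)=\mu_{(u,v)}\,\varphi(\omega(v)).$$
This formula extends $\varphi$ by the first identity in (1.2.1). It commutes with $\mu$ by the second, since both composites send $\omega$ to $\mu_{(u,v)}\,\varphi(\omega(u,v)(v))$.

The same argument applies over every open subset of the chart. By uniqueness of adjoints, the modules constructed in different charts glue. ∎

By (1.3.2), $q^*$ commutes with limits and $q^*\mathcal A_M=\mathcal A_Y$. Covering $Y$ by boxes and using (1.1.1), we also obtain
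$$\Gamma\big(V\times Y,(q\circ\mathrm{pr})^*\mathcal E\big)=\mathcal A\big(V,\Gamma(Y,q^*\mathcal E)\big).\tag{1.3.3}$$

Let $f\colon Y'\to Y$ be a smooth map such that $qf$ is again a submersion. Then $(qf)^*\mathcal E$ has the universal property of an inverse image of $q^*\mathcal E$ under $f$. Thus sections of modules of the form $q^*\mathcal E$, and morphisms between such modules, can be pulled back along $f$.

**1.4. Sheaf cohomology.** Say that a presheaf $B$ of complexes *satisfies descent* if, for every open covering of an open set $W$, the map from $B(W)$ to the total Čech complex is a quasi-isomorphism. A K-injective complex of sheaves $I$ satisfies descent, as one sees by applying $\mathrm{Hom}(-,I)$ to the Čech resolution of $\mathbb R_W$.

**Lemma 1.4.1.** *Every de Rham module satisfies descent.*

*Proof.* Let $N$ be the total complex of the augmented Čech complex, with differential $D$. Choose a subordinate partition of unity $(\chi_b)$. The operator $(hc)_{a_0\dots a_{p-1}}=\sum_b\chi_b\,c_{ba_0\dots a_{p-1}}$ contracts the Čech differential. Hence $Dh+hD=1+k$, where
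$$(kc)_{a_0\dots a_{p-1}}=\pm\sum_b d\chi_b\;c_{ba_0\dots a_{p-1}}.$$
Since $d\chi_b\wedge d\chi_b=0$, the components of $k^mc$ vanish on every open set that meets fewer than $m$ of the supports of the $\chi_b$. The series $\sum_m(-k)^m$ is therefore locally finite, and it inverts $1+k$. Thus $N$ has a null-homotopic automorphism, so it is acyclic. ∎

**Lemma 1.4.2.** *Let $q\colon Y\to M$ be a submersion, and let $B\to B'$ be a morphism of presheaves on $Y$ that satisfy descent. If it is a quasi-isomorphism on convex boxes, it is one on all open sets.*

*Proof.* The convex boxes of one chart form a basis closed under finite intersections. Descent gives the claim for all open subsets of that chart. The open sets that lie in some chart again form a basis closed under finite intersections, so descent gives the claim in general. ∎

**Proposition 1.4.3.** *Let $q\colon Y\to M$ be a submersion and $\mathcal E$ a de Rham module on $M$.*

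(i) *The map $q^{-1}\mathcal E\to q^*\mathcal E$ is a quasi-isomorphism.*

(ii) *For every open $W\subset Y$, the map $\Gamma(W,q^*\mathcal E)\to R\Gamma(W,q^*\mathcal E)$ is a quasi-isomorphism.*

*Proof.* Assertion (i) follows from (1.3.2) and the Poincaré lemma.

For (ii), recall the following fact [21, Tag 07K7]. A right derived functor of finite cohomological dimension is computed by unbounded complexes of acyclic objects, and each of its cohomology objects depends only on a bounded truncation of the argument. The sheaves $\mathcal E^n$ are modules over the smooth functions, and $\Gamma(U,-)$ has finite cohomological dimension for open $U\subset M$. This proves (ii) when $q$ is the identity.

In general, the two lemmas reduce us to a convex box $W=U\times V$. By (i), the Poincaré lemma and the case just treated, it remains to show that
$$R\Gamma(U,\mathcal E)\longrightarrow R\Gamma(W,q^{-1}\mathcal E)$$
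is a quasi-isomorphism.

Let $p\colon W\times[0,1]\to W$ be the projection. By proper base change [14, §§2.5–2.7], $Rp_*$ has cohomological dimension at most one, and $F\to Rp_*p^{-1}F$ is an isomorphism for every sheaf $F$. It is then an isomorphism for every complex $F$. Consequently, self-maps of $W$ that are homotopic over $U$ act in the same way on $\mathbb H^*(W,q^{-1}\mathcal E)$. Contracting $V$ to a point finishes the proof. ∎

**1.5. Direct sums and extension by zero.** Given de Rham modules $\mathcal E_i$ on $M$, give the sheaf direct sum the convenient structure
$$\Big(\bigoplus_i\mathcal E_i\Big)(U)=\varprojlim_{U'\Subset U}\ \bigoplus_i\mathcal E_i(U').$$
Over a relatively compact open set, a bounded family of forms with values in a direct sum takes its values in a finite subsum. So $\mu$ is defined componentwise, and the result is the coproduct of the $\mathcal E_i$.

For an open set $U\subset M$, let $\mathcal L_U\subset\mathcal A_M$ be the extension by zero of $\mathcal A_U$. Choose smooth functions $\chi_a$ with compact supports in $U$, locally finite in $U$, such that $\sum\chi_a^2=1$ on $U$. The maps
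$$\iota(\alpha)=(\chi_a\alpha)_a,\qquad r\big((\alpha_a)_a\big)=\sum_a\chi_a\alpha_a$$
exhibit $\mathcal L_U$ as a graded direct summand of $\bigoplus_a\mathcal A_M$. The operators $\iota r$ and $\iota dr$ are bounded, because each maps every summand boundedly into a finite subsum. Hence $\mathcal L_U$ inherits a convenient structure, for which it is a de Rham module.

Evaluation at $1\in\mathcal L_U(U)$ gives
$$\mathrm{Hom}_M(\mathcal L_U,\mathcal E)=\mathcal E(U).\tag{1.5.1}$$
Indeed, $1$ generates $\mathcal L_U$, and $e\in\mathcal E(U)$ is the image of $1$ under the composite of $\iota$ with the morphism $\bigoplus_a\mathcal A_M\to\mathcal E$ given by the global sections $\chi_ae$.

## 2. Modules over a Lie groupoid

**2.1. The definition.** Let $\mathcal G\rightrightarrows M$ be a Lie groupoid. Thus $\mathcal G$ is a manifold in the sense of (1.1), the structure maps are smooth, and the source and target maps $s,t$ are submersions. Let $\mathcal G_n$ be the manifold of strings $x_0\to x_1\to\dots\to x_n$ of arrows. The vertex maps $v_i\colon\mathcal G_n\to M$ are submersions.

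A *$\mathcal G$-module* is a de Rham module $\mathcal E$ on $M$ with an isomorphism of de Rham modules
$$\theta\colon s^*\mathcal E\longrightarrow t^*\mathcal E$$
such that $\theta_{12}\theta_{01}=\theta_{02}$ on $\mathcal G_2$. Here $\theta_{ij}\colon v_i^*\mathcal E\to v_j^*\mathcal E$ is the pull-back of $\theta$ along the map that picks out the arrow $x_i\to x_j$.

Put $\mathcal E_n=v_0^*\mathcal E$. As usual in descent theory, $\theta$ gives functorial morphisms $\mathcal E_m\to f_*\mathcal E_n$ for the simplicial operators $f\colon\mathcal G_n\to\mathcal G_m$. Conversely, such a family $\mathcal E_\bullet$ comes from a $\mathcal G$-module precisely when all the maps $v_i^*\mathcal E_0\to\mathcal E_n$ are isomorphisms.

We write $\square\mathcal E=\mathcal E_0$ for the underlying de Rham module, and $\mathrm{Hom}_{\mathcal G}$ for the complex of morphisms that commute with $\theta$. Shifts, cones, limits and direct sums of $\mathcal G$-modules are formed on the underlying modules. For limits this follows from (1.3.2). For sums it holds because $s^*$ and $t^*$ are left adjoints.

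**2.2. Cofree modules.** Let $\mathcal G^+_n=\mathcal G_{n+1}$, with the simplicial operators acting on the first $n+1$ vertices. Omitting the last vertex is a simplicial map $\pi\colon\mathcal G_\bullet^+\to\mathcal G_\bullet$. The last vertex is an augmentation $\epsilon\colon\mathcal G^+_\bullet\to M$. For a de Rham module $\mathcal F$ on $M$, put
$$(\mathcal T\mathcal F)_n=\pi_*\epsilon^*\mathcal F,\qquad\text{so that}\qquad \square\mathcal T\mathcal F=s_*t^*\mathcal F.$$
If $U\times V\subset\mathcal G_n$ is a box for $v_i$, the arrow $x_i\to x_{n+1}$ identifies $\pi^{-1}(U\times V)$ with $V\times s^{-1}(U)$. By (1.3.3), $\mathcal T\mathcal F$ is therefore a $\mathcal G$-module.

Pull-back along the identity section gives $c\colon s_*t^*\mathcal F\to\mathcal F$. For a $\mathcal G$-module $\mathcal E$, the maps $\mathcal E_n\to\pi_*\mathcal E_{n+1}\cong\pi_*\epsilon^*\mathcal E_0$ give $\mathcal E\to\mathcal T\square\mathcal E$. These two transformations satisfy the triangle identities, because repeating a vertex and then omitting one of the two copies is the identity. Hence $\varphi\mapsto c\,\varphi_0$ is an isomorphism
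$$\mathrm{Hom}_{\mathcal G}(\mathcal E,\mathcal T\mathcal F)=\mathrm{Hom}_M(\square\mathcal E,\mathcal F).\tag{2.2.1}$$

**2.3. Free modules.** The following modules play the role of projective generators. For a finite-dimensional Lie group one should think of the compactly supported currents, but we need only the universal property.

**Proposition 2.3.1.** *For every open $U\subset M$ there are a $\mathcal G$-module $\mathcal P_U$ and a cocycle $e_U\in\mathcal P_U(U)$ of degree zero such that evaluation at $e_U$ is an isomorphism $\mathrm{Hom}_{\mathcal G}(\mathcal P_U,\mathcal E)\to\mathcal E(U)$ for all $\mathcal G$-modules $\mathcal E$.*

*Proof.* The category of $\mathcal G$-modules and chain maps of degree zero is complete, and the functor $\mathcal E\mapsto Z^0\mathcal E(U)$ preserves limits. By Freyd's theorem [17, V.6], this functor is representable if every cocycle $e$ lies in a submodule whose cardinality is bounded independently of $\mathcal E$.

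Let $\kappa$ be a cardinal larger than the cardinalities of $\mathbb R$, of the tangent bundle of $\mathcal G$, and of the set of boxes for $s$ and $t$. Starting from $e$, repeatedly adjoin:

- restrictions, linear combinations, differentials and Mackey limits of sequences of sections already present;
- sections obtained from these by gluing;
- $\mu\omega$, for forms $\omega$ all of whose values are already present;
- the values, on all boxes, of $\theta\omega$ or $\theta^{-1}\omega$, for local sections $\omega$ of $s^*\mathcal E$ or $t^*\mathcal E$ all of whose values are already present.

Each operation uses and produces at most $\kappa$ sections. After $\kappa^+$ rounds we therefore have a subsheaf with at most $2^\kappa$ sections that is closed under all of them. By (1.1) and (1.3.2) it is a $\mathcal G$-submodule. Such modules form a set up to isomorphism, so the functor is representable.

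Applying the resulting bijection to the shifts of the cone on the identity of $\mathcal E$ gives the assertion for the whole complex $\mathcal E(U)$. ∎

**2.4. The case of a Lie group.** Let $G$ be a Lie group, viewed as a groupoid over a point. A *$(G,C\mathfrak g)$-module* is a convenient complex $E$ with a smooth action of $G$ by chain maps and a bounded bilinear map $(\xi,v)\mapsto i_\xi v$ on $\mathfrak g\times E$, of degree $-1$, such that
$$i_\xi i_\zeta+i_\zeta i_\xi=0,\qquad g\,i_\xi\,g^{-1}=i_{\mathrm{Ad}_g\xi},\qquad d\,i_\xi+i_\xi\,d=L_\xi.$$
Here $L_\xi$ is the derivative of the action. This is the notion of [12, 1.4], with the topologies made explicit. For any convenient complex $E$, right translations and contractions with left-invariant vector fields make $\mathcal A(G,E)$ such a module.

By adjunction, a structure $\theta$ on $E$ amounts to a bounded chain map $\rho\colon E\to\mathcal A(G,E)$ such that
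$$c\rho=\mathrm{id},\qquad \rho(v)(g_2g_1)=\rho\big(\rho(v)(g_1)\big)(g_2).\tag{2.4.1}$$
The second identity is one of forms on $G\times G$. The invertibility of $\theta$ follows from (2.4.1) on taking $g_2=g_1^{-1}$.

**Proposition 2.4.2.** *The modules over the groupoid $G$ are precisely the $(G,C\mathfrak g)$-modules, and $\mathcal TE=\mathcal A(G,E)$.*

*Proof.* Suppose $\rho$ is given. In (2.4.1), first fix $g_1$, and then contract with $\xi$ in the variable $g_1$ at the identity. This shows that the image of $\rho$ is stable under right translations and contractions. Since $\rho$ is split by $c$, the complex $E$ inherits a $(G,C\mathfrak g)$-module structure.

Conversely, let $E$ be a $(G,C\mathfrak g)$-module. As in [12, Proposition 2.4.3], a bounded graded map $\varphi\colon E\to E'$ has a unique lift $\tilde\varphi\colon E\to\mathcal A(G,E')$ along $c$ that commutes with $G$ and the $i_\xi$. On left-invariant vector fields it is
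$$\tilde\varphi(v)_g(\xi_1,\dots,\xi_p)=\pm\varphi(g\,i_{\xi_p}\cdots i_{\xi_1}v).\tag{2.4.3}$$
Let $\rho$ be the lift of the identity. It commutes with the $L_\xi$, so $d\rho-\rho d$ is a lift of zero and hence vanishes. The two sides of the second identity in (2.4.1) are lifts of $\rho$ with respect to the variable $g_1$, so they agree. Uniqueness of lifts also shows that the two constructions are inverse to each other and that the morphisms correspond. ∎

## 3. The equivariant derived category as a derived category of modules

**3.1. The statement.** Let $D(\mathcal G_\bullet)$ be the derived category of sheaves on the simplicial space $\mathcal G_\bullet$ [11, §5]. The *equivariant derived category* $D_{\mathcal G}(M)$ is the full subcategory of complexes $F$ for which all the maps $v_i^{-1}F_0\to F_n$ are quasi-isomorphisms. It is closed under cones and direct sums. For an action of a finite-dimensional Lie group, its bounded part is the category of Bernstein and Lunts [5, §2, Appendix B].

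Let $\mathbf K_{\mathrm{dR}}(\mathcal G)$ be the homotopy category of $\mathcal G$-modules. A module is *acyclic* if its cohomology sheaves vanish. It is *K-projective* if it has no non-zero morphism in $\mathbf K_{\mathrm{dR}}(\mathcal G)$ to an acyclic module. Let $\mathbf D_{\mathrm{dR}}(\mathcal G)$ be the Verdier quotient by the acyclic modules. For the groupoid with only identity arrows we write $\mathbf K_{\mathrm{dR}}(M)$ and $\mathbf D_{\mathrm{dR}}(M)$.

By Proposition 1.4.3(i), forgetting $\mu$ and the convenient structure gives an exact functor
$$\Phi\colon\mathbf K_{\mathrm{dR}}(\mathcal G)\longrightarrow D_{\mathcal G}(M),\qquad\mathcal E\longmapsto\mathcal E_\bullet,$$
whose kernel consists of the acyclic modules. It preserves direct sums, since this can be checked on $\mathcal G_0$, where it holds by (1.5).

**Theorem 3.1.1.** *For every Lie groupoid as in (2.1), the functor $\Phi$ induces an equivalence of triangulated categories*
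$$\mathbf D_{\mathrm{dR}}(\mathcal G)\ \xrightarrow{\ \sim\ }\ D_{\mathcal G}(M).$$
*The K-projective modules form the localizing subcategory of $\mathbf K_{\mathrm{dR}}(\mathcal G)$ generated by the $\mathcal P_U$, and every module receives a quasi-isomorphism from one of them.*

The proof occupies the rest of this section. Its main point is that $\Phi\mathcal P_U$ has, among homotopy coherent objects, the same universal property that $\mathcal P_U$ has among strict ones.

We use two standard facts about sheaves on a simplicial space $Y_\bullet$. First, the exact functor $F\mapsto F_n$ has an exact left adjoint $\ell_n$, where $(\ell_nF')_m$ is the sum of the sheaves $f^{-1}F'$ over the simplicial operators $f\colon Y_m\to Y_n$. Hence $F\mapsto F_n$ preserves K-injective complexes, and both derived products and derived direct images under simplicial maps are computed on each $Y_n$ separately. Second, the $\ell_n\mathbb R$ form a resolution of $\mathbb R$, so $R\Gamma(Y_\bullet,F)$ is the total complex of the $R\Gamma(Y_n,F_n)$.

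**3.2. A criterion for equivalence.** The following lemma is a variant of familiar arguments; compare [8] and [15]. Let $\mathbf D$ be $D(M)$, $D_{\mathcal G}(M)$, or the derived category of a differential graded algebra.

**Lemma 3.2.1.** *Let $\mathbf K$ be a triangulated category with direct sums, and let $\Phi\colon\mathbf K\to\mathbf D$ be an exact functor that preserves them. Let $\mathcal S$ be a set of objects of $\mathbf K$, closed under shifts, with the following properties.*

(a) *The map $\mathrm{Hom}(P,E)\to\mathrm{Hom}(\Phi P,\Phi E)$ is bijective for all $P\in\mathcal S$ and $E\in\mathbf K$.*

(b) *Every $F\in\mathbf D$ receives a morphism from a direct sum of objects of $\Phi\mathcal S$ that is an epimorphism on cohomology.*

*Then $\mathbf K/\ker\Phi\to\mathbf D$ is an equivalence. The localizing subcategory $\mathbf L$ generated by $\mathcal S$ is the left orthogonal of $\ker\Phi$, and its objects satisfy (a). Every $E\in\mathbf K$ receives a morphism from an object of $\mathbf L$ whose cone lies in $\ker\Phi$.*

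*Proof.* The objects $P$ that satisfy (a) for all $E$ form a localizing subcategory, so they include $\mathbf L$. Thus $\Phi$ is fully faithful on $\mathbf L$, and its essential image $\mathbf L'$ is localizing.

Given $F$, take successive cones of morphisms as in (b). We obtain a sequence $F=F^0\to F^1\to\cdots$ whose maps are zero on cohomology and invertible in $\mathbf D/\mathbf L'$. Its homotopy colimit is acyclic, hence zero. The quotient functor preserves direct sums [8, §1], so this homotopy colimit is isomorphic to $F$ in $\mathbf D/\mathbf L'$. Therefore $F\in\mathbf L'$.

In particular, for each $E$ there is an isomorphism $\Phi P\to\Phi E$ with $P\in\mathbf L$. By (a) it comes from a morphism $P\to E$, whose cone lies in $\ker\Phi$. Also by (a), $\mathbf L$ is left orthogonal to $\ker\Phi$. Hence $\mathbf L\to\mathbf K/\ker\Phi$ is an equivalence. If $E$ too is left orthogonal to $\ker\Phi$, the cone of $P\to E$ is orthogonal to itself, so $E\cong P$. ∎

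**3.3. The non-equivariant case.**

**Proposition 3.3.1.** *The forgetful functor $\mathbf D_{\mathrm{dR}}(M)\to D(M)$ is an equivalence. The modules $\mathcal L_U$ are K-projective. For K-projective $\mathcal P$ and arbitrary $\mathcal F$,*
$$\mathrm{Hom}_{\mathbf K_{\mathrm{dR}}(M)}(\mathcal P,\mathcal F)=\mathrm{Hom}_{D(M)}(\mathcal P,\mathcal F).$$

*Proof.* Apply Lemma 3.2.1 to the shifts of the $\mathcal L_U$. The map $\mathbb R_U\to\mathcal L_U$ is a quasi-isomorphism. By (1.5.1), the map in (a) is then $H^*(\mathcal E(U))\to\mathbb H^*(U,\mathcal E)$, which is bijective by Proposition 1.4.3. Condition (b) holds because every germ of a cohomology class of $F$ comes from a morphism $\mathbb R_U[-n]\to F$. ∎

**Corollary 3.3.2.** *The de Rham module $\square\mathcal P_U$ is K-projective.*

*Proof.* By (2.2.1) and Proposition 2.3.1,
$$\mathrm{Hom}_M(\square\mathcal P_U,\mathcal F)=\mathrm{Hom}_{\mathcal G}(\mathcal P_U,\mathcal T\mathcal F)=\Gamma(s^{-1}(U),t^*\mathcal F).$$
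If $\mathcal F$ is acyclic, so is the last complex, by Proposition 1.4.3. ∎

**3.4. Cofree modules in the equivariant derived category.** The adjunction (2.2.1) survives the passage to homotopy coherent objects.

**Lemma 3.4.1.** *For $F\in D_{\mathcal G}(M)$ and a de Rham module $\mathcal F$ on $M$, the map $\varphi\mapsto c\,\varphi_0$ is a bijection*
$$\mathrm{Hom}_{D_{\mathcal G}(M)}(F,\Phi\mathcal T\mathcal F)\longrightarrow\mathrm{Hom}_{D(M)}(F_0,\mathcal F).$$

*Proof.* Proposition 1.4.3 gives $\Phi\mathcal T\mathcal F\cong R\pi_*\epsilon^{-1}\mathcal F$. The left-hand side is therefore $\mathrm{Hom}(\pi^{-1}F,\epsilon^{-1}\mathcal F)$.

The complexes $F^+_n=F_{n+1}$ form a complex on $\mathcal G^+_\bullet$. Since $F\in D_{\mathcal G}(M)$, the structure maps
$$\pi^{-1}F\longrightarrow F^+\longleftarrow\epsilon^{-1}F_0$$
are quasi-isomorphisms. So the left-hand side equals $\mathrm{Hom}(F_0,R\epsilon_*\epsilon^{-1}\mathcal F)$.

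By Proposition 1.4.3, the derived sections of $R\epsilon_*\epsilon^{-1}\mathcal F$ over $U$ are the total complex of
$$n\longmapsto\Gamma\big(\epsilon^{-1}(U)\cap\mathcal G^+_n,\ \epsilon^*\mathcal F\big).$$
Repeating the last vertex is an extra degeneracy of $\mathcal G^+_\bullet$ over $M$. It contracts this total complex onto $\mathcal F(U)$. Hence $\mathcal F\cong R\epsilon_*\epsilon^{-1}\mathcal F$, and we obtain a bijection between the two sides.

To identify it, restrict to $\mathcal G_0^+=\mathcal G$ and then to the identity section $u$. There the isomorphism $\pi^{-1}F\cong\epsilon^{-1}F_0$ becomes the identity of $F_0$, because both structure maps are right inverse to the degeneracy $u^{-1}F_1\to F_0$. The bijection therefore sends $\varphi$ to $c\,\varphi_0$. ∎

**3.5. Proof of Theorem 3.1.1.** The cocycle $e_U$ defines a morphism $\ell_0\mathbb R_U\to\Phi\mathcal P_U$ in $D(\mathcal G_\bullet)$. Let $C$ be its cone. We claim that $\mathrm{Hom}^*(C,F)=0$ for all $F\in D_{\mathcal G}(M)$. Equivalently, evaluation at $e_U$ is a bijection
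$$\mathrm{Hom}^*(\Phi\mathcal P_U,F)\longrightarrow\mathbb H^*(U,F_0).\tag{3.5.1}$$

Suppose first that $F=\Phi\mathcal T\mathcal F$. Consider the commutative square
$$\begin{array}{ccc}
\mathrm{Hom}^*_{\mathbf K_{\mathrm{dR}}(\mathcal G)}(\mathcal P_U,\mathcal T\mathcal F)&\longrightarrow&\mathrm{Hom}^*_{D_{\mathcal G}(M)}(\Phi\mathcal P_U,\Phi\mathcal T\mathcal F)\\
\downarrow&&\downarrow\\
\mathrm{Hom}^*_{\mathbf K_{\mathrm{dR}}(M)}(\square\mathcal P_U,\mathcal F)&\longrightarrow&\mathrm{Hom}^*_{D(M)}(\square\mathcal P_U,\mathcal F).
\end{array}$$
The vertical arrows are bijective by (2.2.1) and Lemma 3.4.1. The lower arrow is bijective by Proposition 3.3.1 and Corollary 3.3.2. So the upper arrow is bijective. Its composite with (3.5.1) is the map $H^*((\mathcal T\mathcal F)(U))\to\mathbb H^*(U,\square\mathcal T\mathcal F)$, which is bijective by Proposition 1.4.3. The claim follows for this $F$.

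Now let $F$ be arbitrary. By Proposition 3.3.1, there is an isomorphism $F_0\to\mathcal F$ in $D(M)$ with $\mathcal F$ a de Rham module. By Lemma 3.4.1 it has the form $c\,\varphi_0$ for some $\varphi\colon F\to\Phi\mathcal T\mathcal F$. Complete $\varphi$ to a triangle
$$F^1\longrightarrow F\longrightarrow\Phi\mathcal T\mathcal F\longrightarrow F^1[1].$$
Since $\varphi_0$ is a split monomorphism, $F^1\to F$ is zero in $D(M)$. Both objects lie in $D_{\mathcal G}(M)$, so this map is zero in every $D(\mathcal G_n)$. By the first case, it induces a bijection on $\mathrm{Hom}^*(C,-)$.

Iterating, we obtain a tower $\cdots\to F^2\to F^1\to F^0=F$ in which every map has these two properties. Form the product $\prod_kF^k$ in $D(\mathcal G_\bullet)$. Its endomorphism $1-\mathrm{shift}$ restricts to the identity on each $\mathcal G_n$, so it is an isomorphism. Applying $\mathrm{Hom}^*(C,-)$ gives
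$$\varprojlim_k\mathrm{Hom}^*(C,F^k)=0.$$
All maps in this inverse system are bijective, so $\mathrm{Hom}^*(C,F)=0$. This proves the claim.

Finally, apply Lemma 3.2.1 to the shifts of the $\mathcal P_U$. Condition (a) follows from (3.5.1) together with Propositions 2.3.1 and 1.4.3. By (3.5.1), every $F$ receives a morphism from a sum of shifts of the $\Phi\mathcal P_U$ that is an epimorphism on the cohomology sheaves on $\mathcal G_0$. It is then one on every $\mathcal G_n$, which is condition (b). ∎

## 4. The relative Ext

**4.1. Comparison with the absolute Ext.** The adjunction (2.2.1) makes $\mathcal T\square$ a monad on $\mathcal G$-modules. Let $\mathbf T(\mathcal V)$ be its dual standard construction, that is, the cosimplicial module $n\mapsto(\mathcal T\square)^{n+1}\mathcal V$, and let $|\mathbf T(\mathcal V)|$ be the total complex. Following [12, 2.4], put
$$\mathrm{Ext}^*_{(\mathcal G;M)}(\mathcal W,\mathcal V)=H^*\,\mathrm{Hom}_{\mathcal G}(\mathcal W,|\mathbf T(\mathcal V)|).$$
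For a Lie group this is $\mathrm{Ext}_{((G,C\mathfrak g);\mathcal C)}$, by Proposition 2.4.2.

As for any monad defined by an adjunction, the map $\mathcal V\to|\mathbf T(\mathcal V)|$ becomes a homotopy equivalence after applying $\square$. It is itself a homotopy equivalence when $\mathcal V=\mathcal T\mathcal F$. In particular it is always a quasi-isomorphism, so there is a natural map from the relative Ext to the morphisms of the derived category.

**Theorem 4.1.1.** *Let $\mathcal W$ be a $\mathcal G$-module. The natural map*
$$\mathrm{Ext}^n_{(\mathcal G;M)}(\mathcal W,\mathcal V)\longrightarrow\mathrm{Hom}_{D_{\mathcal G}(M)}(\mathcal W_\bullet,\mathcal V_\bullet[n])$$
*is bijective for all $\mathcal V$ and $n$ if and only if the de Rham module $\square\mathcal W$ is K-projective.*

*Proof.* Choose a quasi-isomorphism $\mathcal P\to\mathcal W$ with $\mathcal P$ K-projective. By Theorem 3.1.1, the map in question is induced by
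$$\mathrm{Hom}_{\mathcal G}(\mathcal W,|\mathbf T(\mathcal V)|)\longrightarrow\mathrm{Hom}_{\mathcal G}(\mathcal P,|\mathbf T(\mathcal V)|).$$
The functor $\square$ preserves sums and cones, so $\square\mathcal P$ is K-projective by Corollary 3.3.2.

If $\square\mathcal W$ is also K-projective, then $\square\mathcal P\to\square\mathcal W$ is a homotopy equivalence. By (2.2.1), the displayed map is then a quasi-isomorphism in each cosimplicial degree, and hence a quasi-isomorphism.

Conversely, let $\mathcal F$ be an acyclic de Rham module and take $\mathcal V=\mathcal T\mathcal F$. This module is acyclic by Proposition 1.4.3, so the target of the natural map vanishes. The source is $H^n\mathrm{Hom}_M(\square\mathcal W,\mathcal F)$. If the map is always bijective, $\square\mathcal W$ is therefore K-projective. ∎

Over a point, a convenient complex receives a bounded quasi-isomorphism from its cohomology, taken with the finest locally convex topology. The complex is K-projective precisely when this map is a homotopy equivalence through bounded maps. This holds for all finite-dimensional complexes and, by Hodge theory, for the de Rham complex of a compact manifold.

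**4.2. Equivariant de Rham cohomology.** Let $f\colon X\to M$ be a manifold, of any dimension, with an action of $\mathcal G$. Let $X_\bullet$ be the nerve of the action groupoid, with projections $f_n\colon X_n\to\mathcal G_n$. By (1.1.1), the sheaves $f_{n*}\mathcal A_{X_n}$ form a $\mathcal G$-module, which we denote by $f_*\mathcal A_X$.

**Corollary 4.2.1.** *The cohomology of the Bott–Shulman–Stasheff complex $\mathrm{Tot}\,\mathcal A(X_\bullet)$ is*
$$\mathrm{Ext}^*_{(\mathcal G;M)}(\mathcal A_M,f_*\mathcal A_X)=\mathrm{Hom}^*_{\mathbf D_{\mathrm{dR}}(\mathcal G)}(\mathcal A_M,f_*\mathcal A_X).$$

*Proof.* The de Rham module $\mathcal A_M=\mathcal L_M$ is K-projective, and $\Phi\mathcal A_M\cong\mathbb R$. By Theorems 3.1.1 and 4.1.1, both groups equal $\mathbb H^*(\mathcal G_\bullet,\Phi f_*\mathcal A_X)$. By Proposition 1.4.3, this is the cohomology of the total complex of the $\Gamma(\mathcal G_n,f_{n*}\mathcal A_{X_n})=\mathcal A(X_n)$. ∎

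When $M$ is a point, this recovers the cohomological statement of [12, Theorem 2.7.1] for the groups considered here. It shows in addition that the relative Ext of that theorem is an absolute one.

## 5. Singular chains on a Lie group

Let $G$ be a Lie group whose underlying manifold is as in (1.1). Let $C_*(G)$ be the differential graded algebra of smooth singular chains with the Eilenberg–Zilber product, with $C_p(G)$ in degree $-p$. For a $(G,C\mathfrak g)$-module $E$, a smooth $p$-simplex $\sigma$ and $v\in E$, put
$$\sigma\cdot v=(-1)^{p(p-1)/2}\int_\sigma\rho(v).$$
By the theorems of Stokes and Fubini and by (2.4.1), this makes $E$ a differential graded $C_*(G)$-module. For finite-dimensional $E$, this is the integration functor of [1].

**Theorem 5.1.** *Integration induces an equivalence from the derived category of $(G,C\mathfrak g)$-modules to the derived category of all differential graded $C_*(G)$-modules.*

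*Proof.* Let $\mathcal P$, with its cocycle $e$, be the free module of Proposition 2.3.1 over the point. Consider the morphism of $C_*(G)$-modules
$$j\colon C_*(G)\longrightarrow\mathcal P,\qquad\sigma\longmapsto\sigma\cdot e.$$
It suffices to show that $j$ is a quasi-isomorphism. Indeed, Lemma 3.2.1 then applies to the shifts of $\mathcal P$: both sides of (a) are the cohomology of $E$, and (b) holds for free modules.

By Corollary 3.3.2 and Proposition 3.3.1, the complex of bounded linear functionals on $\mathcal P$ has as cohomology the full algebraic dual of $H^*(\mathcal P)$. The map $\lambda\mapsto\lambda\circ\rho(e)$ identifies this complex with
$$\mathrm{Hom}_G(\mathcal P,\mathcal T\mathbb R)=\mathcal A(G).$$
Under this identification, the transpose of $j$ is, up to sign, integration of forms over smooth chains.

That map is a quasi-isomorphism by de Rham's theorem. In our setting de Rham's theorem follows from Lemma 1.4.2: forms satisfy descent by Lemma 1.4.1, smooth singular cochains satisfy it by subdivision, and both have cohomology $\mathbb R$ on non-empty convex sets. Thus $H^*(j)$ has a bijective transpose, so it is bijective. ∎

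The same use of Lemma 1.4.2 shows that smooth and continuous singular chains are quasi-isomorphic, so either algebra may be used in Theorem 5.1. Combining it with Theorem 4.1.1, we obtain
$$\mathrm{Ext}_{((G,C\mathfrak g);\mathcal C)}(W,V)\cong\mathrm{Ext}_{C_*(G)}(W,V)$$
for all $V$, whenever the convenient complex underlying $W$ is K-projective.

**Corollary 5.2.** *If a homomorphism of Lie groups $H\to G$ is an isomorphism on real homology, restriction is an equivalence between the derived categories of $(G,C\mathfrak g)$-modules and $(H,C\mathfrak h)$-modules.*

*Proof.* Integration commutes with restriction, and a quasi-isomorphism of differential graded algebras induces an equivalence of derived categories [15]. ∎

This applies to a maximal compact subgroup of a finite-dimensional Lie group with finitely many components, and to the inclusion $S^1\subset\mathrm{Diff}^+(S^1)$.

## 6. Two counterexamples

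**6.1. Non-Hausdorff groupoids.** The constructions in (1.2), (1.3) and (2.1) are local, and so is Proposition 1.4.3(i). Hence $\mathcal G$-modules and the functor $\Phi$ are still defined when the arrows form a non-Hausdorff finite-dimensional manifold.

**Proposition 6.1.1.** *There is a second countable non-Hausdorff étale groupoid over $\mathbb R$ for which $\Phi$ is not essentially surjective.*

*Proof.* Let $Z=\{0\}\cup\{1/n: n\ge1\}$. Let $\mathcal G$ be the bundle of groups obtained from $\mathbb R\times\mathbb Z/2$ by identifying the two sheets over $\mathbb R\setminus Z$. The second sheet acts on any equivariant sheaf or $\mathcal G$-module by an involution $\tau$ that is the identity outside $Z$. Let $F$ be the equivariant sheaf $\mathbb R_Z$ with $\tau=-1$.

Suppose that $F\cong\Phi\mathcal E$. The direct summand $\mathcal E^-=\ker(1+\tau)$ is then a de Rham module that vanishes outside $Z$ and has $\mathcal H^0(\mathcal E^-)\cong\mathbb R_Z$.

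Choose pairwise disjoint open intervals $I_n\subset(0,\infty)$ with $1/n\in I_n$. Choose $\phi_n\in C_c^\infty(I_n)$ equal to $1$ near $1/n$. Finally, choose pairwise distinct numbers $a_n$ so small that $f=\sum a_n\phi_n$ converges in $C^\infty(\mathbb R)$.

The support of $d\phi_n$ misses $Z$, so $d\phi_n$ acts as zero on $\mathcal E^-$. For a section $e$ of $\mathcal E^-$, the map $\alpha\mapsto\alpha e$ is a bounded linear map from the Fréchet space $\mathcal A^1(\mathbb R)$ to a Hausdorff locally convex space. It is therefore continuous, and so $df$ acts as zero.

Multiplication by $f$ is thus a chain map of $\mathcal E^-$. It induces an endomorphism of $\mathbb R_Z$ that equals $a_n$ on the stalk at $1/n$. But every endomorphism of $\mathbb R_Z$ is multiplication by a locally constant function on $Z$, which is constant near $0$. This contradicts the choice of the $a_n$. ∎

**6.2. Finite-dimensional modules.** One might hope that a $C_*(G)$-module with finite-dimensional homology always has a finite-dimensional strict model, as considered in [1] and [3]. This fails already for the free module.

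**Proposition 6.2.1.** *Let $G$ be a connected finite-dimensional semisimple Lie group. If the module $C_*(G)$ is quasi-isomorphic to a finite-dimensional $(G,C\mathfrak g)$-module, then $H^*(\mathfrak g)\to H^*(G;\mathbb R)$ is surjective.*

*Proof.* Let $E$ be such a module. There is a cocycle $v\in E$ for which $\sigma\mapsto\sigma\cdot v$ is a quasi-isomorphism $C_*(G)\to E$. A class in $H^p(G;\mathbb R)$ is then a functional on $H^{-p}(E)$, and it is represented by a cocycle $\lambda$ in the dual complex $E^*$.

The Cartan relations show that $G$ acts trivially on $H^*(E^*)$. By complete reducibility, we may take $\lambda$ to be $G$-invariant. The closed form $\lambda\circ\rho(v)$ represents the given class up to sign, and it is left-invariant by (2.4.3). ∎

Surjectivity fails for $\mathrm{SL}_2(\mathbb R)$, where $H^1(\mathfrak g)=0$ and $H^1(G;\mathbb R)=\mathbb R$. It also fails for the simply connected cover of $\mathrm{SL}_4(\mathbb R)$, where $H^3(\mathfrak g)$ has dimension one and $H^3(G;\mathbb R)$ has dimension two. For these groups $C_*(G)$ has finite-dimensional homology. It has a strict model by Theorem 5.1, but no finite-dimensional one.
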